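# A Gapped Spin Liquid in 2D Frustrated XY Models at Every Integer Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that frustration alone can disorder the two-dimensional quantum XY model, however large the spin. For every integer $S$ we give finite-range exchange couplings, with all the symmetries of the square lattice, for which the ground state is unique and gapped and all connected correlations decay exponentially. These properties hold on an open set of couplings. Vortices are dense in this phase and do not crystallize. For half-integer spin no such phase exists. The couplings extend far beyond third neighbours.

## 1 Introduction

Chandra and Douçot [1] argued from spin waves that frustration can destroy magnetic order at any spin $S$. Simon [2] carried the argument over to the $J_1$–$J_2$–$J_3$ XY model. From a divergent $1/S$ correction he inferred a spin liquid of finite width, meaning a ground state with only short-range correlations. Under a hypothesis on the renormalized couplings, he associated it with a liquid or a crystal of vortices.

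Later work has not confirmed this picture. Field theory reduces the liquid of the $J_1$–$J_3$ XY model to a single critical point [3]. Numerical studies of other XY models find Ising order [4], or local singlets on lattices with several sites per cell [5]. Reflection positivity proves order without frustration [6] and restricts the possible liquids with it [7].

The rigorous gapped examples known to us break translation symmetry [8], or use several sites per cell, higher powers of the spins [9], or a dominant single-ion term [10]. Symmetric spin-1 wave functions on the square lattice were constructed in [11]. Long-range antiferromagnetic exchange has been proposed as a source of disorder in [12, 13].

Here we prove that a spin liquid phase, in the sense of [2], exists for pure XY exchange with one site per cell, at every integer $S$. We use a wide antiferromagnetic coupling, which flattens the classical dispersion over most of the Brillouin zone. The proof combines a stochastic decoupling of the exchange, as in [14], with a small-field and large-field expansion of the kind used for Debye screening [15].

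Section 2 defines the couplings and states the result. Section 3 extracts the Gaussian fluctuations, and Section 4 controls everything beyond them. Section 5 concludes. The Gaussian estimates are proved in the Appendix.

## 2 Frustrated XY models with a flat band

On a rectangular torus $\mathbb T$, consider
$$H_J=\sum_{x\ne y}J_{xy}\,(S^1_xS^1_y+S^2_xS^2_y).$$
For translation-invariant $J$, the classical energy on $\mathbb Z^2$ is minimized by a helix whose wave vector minimizes $\hat J$. The classical model thus always has an ordered ground state.

For integers $R$ and $p$, with $p$ a multiple of 4, put
$$f(k)=\frac1R\sum_{r=1}^R\Big(\frac{\sin (rk/2)}{r\sin (k/2)}\Big)^2,\qquad s(k)=f(k_1)f(k_2),\qquad \hat K=\lambda s^{2p},$$
where $\lambda$ is fixed by $K(0)=1$. The couplings $J_{xy}=K(x-y)$ are nonnegative, square-symmetric and of range less than $2pR$. Since $f\asymp(1+R|k|)^{-1}$, we have $\lambda\asymp R^2$. Hence $2K=\phi*\phi$ with
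$$\hat\phi=\sqrt{2\lambda}\,s^p\asymp R\,(1+R|k_1|)^{-p}(1+R|k_2|)^{-p}.$$

**Theorem.** *There is a numerical constant $p$ with the following property. For every integer $S\ge1$ and every $R\ge R_0(S)$, there are $\delta>0$ and $L_0$ such that the following holds on all tori with sides at least $L_0$.*

*Let $H'=\sum_xH'_x$ be Hermitian, with $H'_x$ supported within distance $2pR$ of $x$ and $\|H'_x\|\le\delta$. Then $H_K+H'$ has a unique ground state and a gap at least $R^{-2}$. The spatial average of $\langle(S^3_x)^2\rangle$ in this state is at most $C(S)/R$.*

In particular the theorem covers an open set of translation-invariant XY couplings $J$. For these it has three consequences.

**No order.** A unique ground state is symmetric, so $\langle\vec S_x\rangle=0$. For bounded finite-range interactions, uniqueness and a uniform gap imply exponential decay of all connected correlations of local observables [16]. There is therefore no magnetic, chiral or valence-bond order.

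**A vortex liquid.** Define phases by embedding $|m\rangle\mapsto e^{im\theta}$ in $L^2(S^1)$, as in Villain's representation [17]. The state of a plaquette is within $O(R^{-1/2})$ of $|0\rangle^{\otimes4}$, in which the four phases are independent and uniform. A plaquette thus carries a vortex or an antivortex with probability $\frac13+O(R^{-1/2})$. The mean vorticity vanishes by symmetry, and its correlations decay exponentially.

**Integer spin is necessary.** For half-integer $S$, take any translation-invariant finite-range XY model on an $L\times(L+1)$ torus with $L$ even. If its ground state is unique, its gap is at most $C\log L/L$ [18].

**Conventions.** Put $\epsilon=1/p$. We write $A\lesssim B$ if $A\le R^{C\epsilon}B$ for large $R$. Constants in exponents of $R$ are numerical, while other constants may depend on $p$ and $S$. *Negligible* means $O(R^{-15})$. For a function of time, let
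$$[g]=\sup|g(t)-g(t')|/|t-t'|^{1/2}.$$

We use two thresholds, $\Lambda=R^{C_\Lambda\epsilon}$ and $\Theta=R^{C_\Theta\epsilon}$. We choose $C_\Lambda$, then $C_\Theta$, then $p$, then $R$, each sufficiently large. Where $\Theta$ is displayed in a bound, the other exponents do not depend on $C_\Theta$.

## 3 Gaussian fluctuations

### 3.1 Independent spins in a random field

Let $h=(S^3)^2$. After dropping a constant,
$$H_K=\sum_{x,y}K(x-y)(S^1_xS^1_y+S^2_xS^2_y)+\sum_xh_x .\tag{1}$$
The first term is positive. It is not a small perturbation of the second, since $\sum_xK(x)\asymp R^2$.

Put $L_a=-iS^a$ and $\chi=S(S+1)/2$. For integer $S$ there is a basis in which $L_a$, $h$ and the vector $|0\rangle$ with $S^3=0$ are all real.

Let $B^0_x$ be planar Brownian motions whose two components are independent, each with covariance rate $2K(x-y)$. Solve the Stratonovich equation
$$d\hat U_x=(-h\,dt+L\circ dB^0_x)\,\hat U_x .$$
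Write $-H'$ as a positive combination of products of one-site contractions, with total weight $r_0$. Insert these products at Poisson times, at rates equal to their weights. Itô's formula gives
$$e^{-T(H_K+H')}=e^{r_0T}\,\mathbb E\bigotimes_x\hat U_x,\qquad\|\hat U_x\|\le1 .$$

Divide periodic time into nested intervals:

- *steps* of length $\tau\asymp R^{-200}$;
- *windows* of length $t_1\asymp R^{-1/32}$;
- *slabs* of length $t_0=\lceil R^\epsilon\rceil$.

Here $\tau$ and $t_1$ are powers of 2, and $T$ is a large multiple of $t_0$. Divide $\mathbb T$ into blocks with sides between $\ell=R^{1+3\epsilon}$ and $2\ell$. A *cell* $\Delta$ is a block times a slab, and $\Delta^-$ is its predecessor in time.

The path $B^0$ is a piecewise linear path plus independent bridges on the steps. Its increments are $\sqrt\tau\,\phi*\eta^0_i$, with $\eta^0$ standard Gaussian.

### 3.2 A shift of the field

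Because $L_1$ and $L_2$ do not commute, a fast field produces a slow rotation at third order. Its effect on a whole cell is not small, so we cancel it by a change of variables.

Let $B$ be the piecewise linear path with increments $\sqrt\tau\,\phi*\eta_i$. For an interval $I$, let $y^I$ be $B$ minus its mean over $I$. At each site and in each window $w$, define
$$\tilde n_1(w)=-\tfrac12\int_w\min\{(y^w_2)^2,\Lambda^2/R\}\,dB_1,$$
and define $\tilde n_2$ by exchanging the components.

Go through the windows of a slab in order. Suppose that for the first time a sum of $j$ consecutive terms exceeds $\Theta R^{-1}\sqrt{jt_1}$ in norm. We then say that the site *stops*, and we replace the current term and all later terms of the slab by zero.

Let $\dot{\bar n}$ equal, on each window, the term of the preceding window divided by $t_1$. On the first window of a slab it is zero. Set
$$u=M*\dot{\bar n},\qquad \dot\Psi=\phi*\phi*u=\Pi*\dot{\bar n}.$$
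Here $M$ is a finite-range approximation to the multiplier $(\hat\phi^2+R^{3/2})^{-1}$, constructed in Appendix A. The kernel $\Pi$ has range less than $\ell$, and $\|\Pi\|_2^2\le C\int\min(1,\hat\phi^2)\lesssim R^{-2}$. Thus $\|\Pi\|_1\lesssim1$, and for every configuration
$$[\Psi_x]\lesssim\Theta/R\tag{2}$$
on each slab.

The substitution $\eta^0=\eta-\sqrt\tau\,\phi*u$ is triangular within each slab, so its Jacobian is 1. It replaces the piecewise linear part of $B^0$ by $B-\Psi$, and it multiplies the weight by $\exp\sum_x\int u_x\cdot d(B_x-\frac12\Psi_x)$.

### 3.3 The screened measure

On each slab, let $Y$ solve
$$Y_{i+1}=(1-\tau)Y_i+B_{i+1}-B_i,\tag{3}$$
starting from zero at the beginning of the preceding slab. Interpolate $Y$ linearly, and put
$$Q_\Delta=\chi\tau\sum_{(x,i)\in\Delta}|Y_{x,i}|^2 .$$

Up to an operator of norm $R^Ce^{-t_0}$, the form $\frac12|\eta|^2+\sum Q_\Delta$ has symbol $\frac12(1+2\chi\hat\phi^2/\rho)$, where
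$$\rho(\omega)=1+(1-\tau)(2/\tau)^2\sin^2(\omega\tau/2).$$
Let $G$ be the finite-range approximation to $(1+2\chi\hat\phi^2/\rho)^{-1/2}$ from Appendix A. Substitute $\eta=G\xi$, and let $\mu$ be the measure under which $\xi$ is standard Gaussian. We obtain the exact formula
$$\operatorname{Tr}e^{-T(H_K+H')}=e^{r_0T}\det G\;\mathbb E_\mu\Big[\prod_\Delta e^{Q_\Delta+\Gamma_\Delta}\prod_x\operatorname{Tr}\hat U_x\Big].\tag{4}$$
The term $\Gamma_\Delta$ is the part of $\sum_x\int u_x\cdot d(B_x-\frac12\Psi_x)$ lying in $\Delta$, plus a local quadratic form in $\xi$ of norm at most $R^Ce^{-cR^\epsilon}$. Moreover,
$$\tfrac12|\xi|^2-\sum_\Delta Q_\Delta\ge\tfrac14|\eta|^2 .\tag{5}$$
Under $\mu$, quantities attached to cells more than a fixed number $r$ of cells apart are independent.

Call a centred Gaussian law of $\eta$ *admissible* if its two components are independent and its covariance is at most 2. For such a law,
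$$\operatorname{Var}\int g\,dB_x\le C\|g\|_2^2 .\tag{6}$$

On a cell, $\|u\|_2\lesssim R^{-3/2}t_1^{-1/2}$ and $\|\dot\Psi\|_2\lesssim t_1^{-1/2}$. The window average of $\dot B$ has mean square norm $\lesssim R^2/t_1$. The Cauchy–Schwarz inequality therefore gives $|\Gamma_\Delta|\le R^{-1/3}(1+q'_\Delta)$, with $q'_\Delta$ a positive local quadratic form of mean at most 1. Hence, for any admissible law, any fixed $j$ and any set $\mathcal X$ of cells,
$$\mathbb E\exp\Big(j\sum_{\Delta\in\mathcal X}|\Gamma_\Delta|\Big)\le2^{|\mathcal X|},\qquad \mathbb P\big(|\Gamma_\Delta|>R^{-1/4}\big)\le e^{-R^{1/20}}.\tag{7}$$

## 4 Beyond the Gaussian approximation

### 4.1 One spin

Call a planar path $y$ *$\Lambda$-tame* if
$$|y|\le\Lambda R^{-1/2},\quad[y]\le\Lambda,\quad\Big[\int y_1dy_2\Big]\le\Lambda^2R^{-1/2},\quad\Big[\int y_1^2dy_2\Big],\Big[\int y_2^2dy_1\Big]\le\Lambda^3R^{-1}.$$
Put $\sigma(y)=R\,[\int y\,dt]$. For our piecewise linear paths it suffices, up to constants, to test these quantities at grid times.

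We use Young's inequality in the following form. If $A$ is $R^{200}$-Lipschitz, then
$$\Big|\int_{t'}^tdA\,\big(g-g(t')\big)\Big|\le C\log R\,\big([A]+R^{-50}\big)[g]\,|t-t'|.\tag{8}$$
To prove it, refine Riemann sums dyadically down to mesh $R^{-500}$. Each level costs $C[A][g]|t-t'|$, and the Lipschitz bound controls the remainder.

Let $U$ be the propagator of $-h+(\dot B-\dot\Psi)\cdot L$.

**Lemma 1.** *Let $y$ be $R^{C\epsilon}$-tame on $[0,d]$, with $d\le2t_0$. Suppose $\dot B=\dot y+\theta y$ up to a negligible error, with $\theta\in\{0,1\}$. Then, with $X=y\cdot L$,*
$$U(t)=e^{X(t)}\big(e^{-th}+\mathcal R(t)\big)e^{-X(0)},\qquad[\mathcal R]\lesssim R^{-1/2},\qquad[\mathcal R|0\rangle]\lesssim\frac{\Theta+(1-\theta)\sigma(y)}R .$$

*Proof.* Let $D$ be the commutator with $X$. The matrix $e^{-X}Ue^{X(0)}$ has generator $-h+\dot{\mathcal A}$, where
$$\dot{\mathcal A}=(1-e^{-D})h+\theta X+\Big(e^{-D}-\frac{1-e^{-D}}D\Big)\dot X-e^{-D}\,\dot\Psi\cdot L .$$
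Put $\dot a=y_1\dot y_2-y_2\dot y_1$ and $\dot m=\frac13(y_2,-y_1)\dot a$. The third term equals $\beta_1\dot aL_3+\beta_2\,\dot m\cdot L$, where $\beta_1,\beta_2$ are smooth functions of $|y|^2$ and $\beta_2(0)=1$.

Integration by parts gives
$$m_1=\tfrac16y_1y_2^2-\tfrac12\int y_2^2\,dy_1,$$
and likewise for $m_2$. So $[a]$ and $[|y|^2]$ are $\lesssim R^{-1/2}$, while $[m]\lesssim R^{-1}$. By (2) and (8), $[\mathcal A]\lesssim R^{-1/2}$.

Since $L_3|0\rangle=0$ and $(Dh)|0\rangle=-X|0\rangle$,
$$d\mathcal A|0\rangle=(\theta-1)X|0\rangle\,dt+(1-\tfrac h2)X^2|0\rangle\,dt+(dm-d\Psi)\cdot L|0\rangle+d\mathcal A',\tag{9}$$
with $[\mathcal A']\lesssim\Theta R^{-3/2}$. Finally,
$$\mathcal R(t)=\int_0^te^{-(t-t')h}\,d\mathcal A(t')\,\big(e^{-t'h}+\mathcal R(t')\big).\tag{10}$$
By (8), $[\mathcal R]\lesssim[\mathcal A](1+[\mathcal R])$ and $[\mathcal R|0\rangle]\lesssim[\mathcal A|0\rangle]+[\mathcal A][\mathcal R|0\rangle]$. Both bounds follow. ∎

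**Lemma 2.** *Let $|I|=d\le1$. If $y=y^I$ is $\Lambda$-tame and $\sigma(y)\le\Lambda$, then the propagator over $I$ satisfies*
$$\log\|U\|\le-\chi\int_I|y|^2dt+R^{C\epsilon}\,\Theta\,d\,R^{-2}.$$

*Proof.* For a real unit vector $v$,
$$1-\|Uv\|^2=2\int_I\|h^{1/2}U(t)v\|^2dt .$$
Write $e^{-X(0)}v=\alpha|0\rangle+\zeta_0$ with $\zeta_0\perp|0\rangle$. Lemma 1 with $\theta=0$ gives $h^{1/2}U(t)v=\alpha X|0\rangle+g(t)$, where
$$g=h^{1/2}\Big(e^{-th}\zeta_0+\alpha(e^X-1-X)|0\rangle+(e^X-1)e^{-th}\zeta_0+e^X\mathcal R\,(\alpha|0\rangle+\zeta_0)\Big).$$
In particular, $|\zeta_0|\le C|g(t)|+R^{C\epsilon}\Theta/R$ for every $t$.

Now pair $g$ with $X|0\rangle$ and integrate. For the terms $e^{-th}\zeta_0$ and $\mathcal R(\alpha|0\rangle+\zeta_0)$, use (8) with $A=\int y\,dt$, together with $\int_Iy\,dt=0$. Bound the other terms pointwise, noting that $X|0\rangle\perp X^2|0\rangle$. The result is $\lesssim d(\Theta R^{-2}+|\zeta_0|/R)$.

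Since $\|X|0\rangle\|^2=\chi|y|^2$ and $\alpha^2=1-|\zeta_0|^2$, we get
$$\int_I\|h^{1/2}Uv\|^2\ge\chi\int_I|y|^2+\int_I\big(|g|^2-R^{C\epsilon}|g|/R\big)-R^{C\epsilon}\Theta dR^{-2}.$$
Minimizing over $|g|$ proves the lemma. ∎

### 4.2 Good and bad cells

Divide the slab of a cell into *pieces* as follows. From the current time, take the shortest grid interval $I$ on which, at some site of the block, $y^I$ fails to be $\Lambda$-tame or has $\sigma>\Lambda$. Such a piece is a *cut*. If there is none by the next integer time, end the piece at that time. Then repeat. Every piece, with its last step removed, is empty or satisfies the hypotheses of Lemma 2.

A cell is *wild* if one of the following occurs in it:

- a Poisson insertion;
- an increment of $B$ larger than $R^{10}\sqrt\tau$;
- an error $\|\hat U_x-U_x\|>R^{-20}$ between the two propagators over the slab.

A cell is *good* if all of the following hold, and *bad* otherwise:

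- it is not wild;
- its increments are at most $\Theta\sqrt\tau$;
- it has at most $\Theta^2$ cuts;
- no site within distance $\ell$ of its block stops during its slab.

On one good cell, or on two consecutive ones, $B$ minus its initial value is $R^{C\epsilon}$-tame. Indeed, it is a concatenation of $\lesssim1$ tame paths and single steps, with offsets $\lesssim R^{-1/2}$. The solution of (3) starting from zero differs from it by an exponential average, whose size and derivative are $\lesssim R^{-1/2}$. Integrating by parts shows that this solution is also $R^{C\epsilon}$-tame, so Lemma 1 applies with $\theta=1$.

In particular, on a good cell the unit vector $\varphi_x$ along $\hat U_x|0\rangle$ is close to $|0\rangle$, and $\|\hat U_x|0\rangle\|\ge\frac12$. Let $P_x$ project onto $\varphi_x$. The two lowest eigenvalues of $h$ are 0 and 1, and the noise acts unitarily. Hence $\|\wedge^2\hat U_x\|\le e^{-t_0}$, which gives
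$$\|(1-P_x)\hat U_x\|\le2e^{-t_0}.\tag{11}$$

### 4.3 Small fields

Call $\Delta$ *regular* if both $\Delta$ and $\Delta^-$ are good. For a regular cell put
$$z_x=\langle\varphi_x|\hat U_x|\varphi_x^-\rangle,\qquad F_\Delta=e^{Q_\Delta+\Gamma_\Delta+e_\Delta}\prod_xz_x,\qquad\sigma_\Delta=\max_x\sigma(Y_x).$$
Here $\varphi^-_x$ belongs to $\Delta^-$, and $\sigma$ is computed on the slab of $\Delta$. The numbers $z_x$ are real and exceed $\frac12$. The constant $e_\Delta$ is fixed by the next lemma. A regular cell is *exceptional* if $|\log F_\Delta|>R^{-1/100}$.

**Lemma 3.** *There are constants $e_\Delta$, independent of the slab and of $T$, with $|e_\Delta|\le R^{C\epsilon}$ for an exponent $C$ independent of $C_\Theta$, such that:*

*(a) on a regular cell, $|\log F_\Delta-\Gamma_\Delta|\lesssim1+\sigma_\Delta$;*

*(b) $\mu(\Delta\text{ is exceptional})\le e^{-R^{c_0}}$, with $c_0>0$ numerical.*

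*Proof.* Start the spin in $|0\rangle$ at the beginning of $\Delta^-$, and apply Lemma 1 with $y=Y$. The state is $\alpha e^X(|0\rangle+\zeta)$, with $\zeta\perp|0\rangle$ and $[\alpha],[\zeta]\lesssim1/R$.

Define $n_1=-\frac12\int Y_2^2\,dB_1$, define $n_2$ symmetrically, and put
$$N(t)=\int^te^{-(t-t')}\,d(n-\Psi)(t').$$
Equations (9) and (10) give
$$\zeta=\big(N+P_3(Y)\big)\cdot L|0\rangle-\int^te^{-4(t-t')}\big(X^2+\chi|Y|^2\big)|0\rangle\,dt'+\zeta',\tag{12}$$
where $P_3$ is a homogeneous cubic polynomial and $[\zeta']\lesssim R^{-3/2}$. The integral in (12) lies in the sector $S^3=\pm2$.

By (11), $-\log z_x$ equals, up to a negligible error, the integral over the slab of the mean of $h$ in the normalized state. This mean is
$$\chi|Y|^2+c|Y|^4+2\langle X0|\zeta\rangle$$
up to an error $\lesssim|\zeta|/R+R^{-3}$. Inserting (12), and using (8) for $\zeta'$, we find
$$-\log z_x=\int\big(\chi|Y|^2+P_4(Y)+2\chi\,Y\cdot N\big)dt+\mathcal E_x,\tag{13}$$
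$$|\mathcal E_x|\lesssim R^{-1}\sup|\zeta|+(1+\sigma_\Delta)R^{-5/2},$$
with $P_4$ a homogeneous quartic polynomial.

Summed over the block, the first term of (13) cancels $Q_\Delta$ up to a negligible error. The block has $\lesssim R^2$ sites, and $[N]\lesssim1/R$, so (8) gives (a).

Appendix D shows that, with the probability required in (b), the remaining terms of (13) equal a constant of size $\lesssim R^{-2}$ up to $R^{-2-1/80}$ at every site. Let $e_\Delta$ be the sum of these constants. The joint law of the local variables does not depend on the slab or on $T$, so one choice serves for all of them. With (7), this gives (b). ∎

### 4.4 Large fields

For any cell, put $W_\Delta=1+e^{Q_\Delta+e_\Delta}\prod_x\|\hat U_x\|$.

**Lemma 4.** *Let $\mathcal B\subset\mathcal B'$ and $\mathcal C$ be subsets of a set $\mathcal X$ of cells. Suppose $\mathcal C\cap\mathcal B'=\emptyset$ and $|\mathcal B'|\le C|\mathcal B|$. Then for $\kappa\ge1$,*
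$$\mathbb E_\mu\Big[\mathbf 1(\text{all of }\mathcal B\text{ bad})\prod_{\mathcal B'}W_\Delta\prod_{\mathcal C}e^{\kappa\sigma_\Delta}\prod_{\mathcal X}e^{2|\Gamma_\Delta|}\Big]\le2^{|\mathcal X|}\exp\big(-\Theta|\mathcal B|+R^{C\epsilon}\kappa^2|\mathcal C|\big).$$

*Proof.* Sum over descriptions of the cells of $\mathcal B'$. A description says that the cell is wild, or else lists its cuts.

*Pointwise bound.* On a piece $I$, split the part $Q_I$ of $Q_\Delta$ as $q_I+\mathcal F_I$. Here $\mathcal F_I$ comes from the projection of each $Y_x$ onto the sequence $(1-\tau)^i$. Thus $q_I$ is the minimum of $Q_I$ over all solutions of (3) on $I$.

Let $y$ be $B$ minus any constant, and take the solution with $Y_0=y_0$. Then $y_i=Y_i+\Sigma_i$ with $\Sigma_i=\tau\sum_{j<i}Y_j$. The identity
$$2\tau Y_i\cdot\Sigma_i=|\Sigma_{i+1}|^2-|\Sigma_i|^2-\tau^2|Y_i|^2$$
gives $\sum|y_i|^2\ge(1-\tau)\sum|Y_i|^2$.

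Apply Lemma 2 to each piece with its last step removed, and bound the last step by 1. For a cell that is not wild, we obtain
$$\log W_\Delta\le R^{C\epsilon}\Theta+\sum_I(\mathcal F_I+1).$$
For a wild cell, put $\mathcal F=Q_\Delta$. Then $\log W_\Delta\le R^{C\epsilon}+\mathcal F$.

*Change of measure.* Let $\nu$ be proportional to $e^{\sum\mathcal F}\mu$. By (5), the negative logarithm of its density is a quadratic form that dominates
$$\tfrac14|\eta|^2+\sum_Iq_I+\sum_{\mathcal C}Q_\Delta .$$
So $\nu$ is admissible, and
$$\mathbb E_\mu e^{\sum\mathcal F}\le\prod\det(1+4\mathcal F)^{1/2}.$$
Each $\mathcal F_I$ has rank one in time, and by Appendix A it has spatial rank $\lesssim1$ up to a negligible trace. Its factor is therefore at most $\exp R^{C_0\epsilon}$. A wild cell contributes at most $e^{CR^3}$.

*Probabilities.* Appendices B and C give the following bounds under $\nu$, with $C_0$ independent of both thresholds.

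- Any $j$ prescribed cuts occur with probability at most $\exp(-j\Lambda^2R^{-C_0\epsilon})$.
- Any $j$ prescribed cells each have a nearby stop or an increment above $\Theta\sqrt\tau$ with probability at most $\exp(-j\Theta^2R^{-C\epsilon})$.
- Any $j$ prescribed cells are wild with probability at most $e^{-jR^9}$.
- $\mathbb E_\nu\exp(5\kappa\sum_{\mathcal C}\sigma_\Delta)\le\exp(R^{C\epsilon}\kappa^2|\mathcal C|)$.

Combine these four bounds with (7) by Hölder's inequality. Choose $\Lambda$ so large that the weight of one cut, including its determinant and summed over its $R^C$ possible positions, is at most $e^{-2}$.

Each cell of $\mathcal B'$ then contributes at most $\exp(R^{C\epsilon}\Theta)$. A bad cell is wild, or has more than $\Theta^2$ cuts, or has a stop or a large increment. It therefore gains a further factor $\exp(-\Theta^2R^{-C\epsilon})$. For $C_\Theta$ large, this proves the lemma. ∎

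### 4.5 Proof of the theorem

**Marks.** Mark each site of each good cell independently with probability $e^{-t_0/2}$. On good cells, replace $\hat U_x$ by
$$P_x\hat U_x+e^{t_0/2}\,\mathbf 1(x\text{ marked})\,(1-P_x)\hat U_x .$$
By multilinearity, the expectation (4) is unchanged. By (11), a mark increases the norm by at most a factor 2. Let $j_\Delta$ be the number of marks in $\Delta$, and call a good cell *clean* if $j_\Delta=0$.

**Polymers.** At a clean cell every propagator has rank one, so the traces in (4) factorize there. Multiply the integrand by $\prod e^{e_\Delta}$. Sum over the set $\mathcal D$ of cells that are not clean, and let $\mathcal D^+$ consist of these cells and their successors.

Each maximal run of $\mathcal D^+$ in the time direction contributes a factor depending only on nearby variables. Each remaining cell contributes
$$F_\Delta\,\mathbf 1(\Delta,\Delta^-\text{ clean})=1+f_\Delta .$$
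Expand the product of these factors. Let $\mathcal X$ be the union of $\mathcal D^+$ and the cells carrying a factor $f_\Delta$.

Join cells that are at most $r$ apart. The expectation factorizes over the connected components of $\mathcal X$. We obtain a polymer partition function $\Xi$, and we now show that its activities satisfy
$$|\mathsf w(\mathcal X)|\le(CR^{-1/100})^{|\mathcal X|}.\tag{14}$$

**Bound on the activities.** A cell of $\mathcal X$ contributes at most

- $2R^{-1/100}$, if it and its predecessor are clean and it is not exceptional;
- $4^{j_\Delta+j_{\Delta^-}}(1+F_\Delta)$, if it is regular;
- $2^{j_\Delta}e^{|\Gamma_\Delta|}W_\Delta$, in all cases.

A full time column with no clean cell costs an extra factor $(2S+1)^{4\ell^2}$. For large $T$ this is at most 2 per cell.

Every cell not of the first kind is exceptional, or it or its predecessor is marked or bad. Add these predecessors to $\mathcal X$, which at most doubles its size. Sum over the $C^{|\mathcal X|}$ ways of specifying which cells are marked, bad or exceptional. Averaging over the marks gives at most $R^3e^{-t_0/2}$ per marked cell.

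Let $\mathcal B$ be the set of bad cells. Let $\mathcal C_0$ be the exceptional cells more than $r+1$ away from $\mathcal B$, and let $\mathcal C$ be the exceptional cells within distance $r$ of $\mathcal C_0$. Let $\mathcal B'$ consist of $\mathcal B$, its successors in $\mathcal X$, and the remaining exceptional cells. Then
$$|\mathcal B'|\le C|\mathcal B|,\qquad|\mathcal C|\le C|\mathcal C_0|,\qquad\operatorname{dist}(\mathcal B',\mathcal C_0)>r .$$

Use the third bound above on $\mathcal B'$, and Lemma 3(a) on $\mathcal C$. Put
$$\mathcal G=\mathbf 1(\mathcal B\text{ bad})\prod_{\mathcal B'}W_\Delta,\qquad A=\prod_{\mathcal C}e^{R^{C\epsilon}(1+\sigma_\Delta)}\prod_{\mathcal X}e^{|\Gamma_\Delta|}\ge1 .$$
The event $\Omega$ that all cells of $\mathcal C_0$ are exceptional is independent of $\mathcal G$. The Cauchy–Schwarz inequality and Lemmas 3(b) and 4 give
$$\mathbb E[\mathcal GA\mathbf 1_\Omega]\le\mathbb E[\mathcal GA^2]\,\mu(\Omega)^{1/2}\le2^{|\mathcal X|}\exp\big(-\Theta|\mathcal B|+R^{C\epsilon}|\mathcal C|-cR^{c_0}|\mathcal C_0|\big).$$
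For large $p$ we have $C\epsilon<c_0$. Every marked, bad or exceptional cell thus carries a factor smaller than any power of $R$. This proves (14).

**The gap.** By (14) and the Kotecký–Preiss theorem [19], $\log\Xi$ is an absolutely convergent sum over clusters. The clusters of total size at least $j$ through a given cell contribute at most $e^{-j}$. Clusters too small to wind around the time circle give a term proportional to $T$, with a coefficient independent of $T$. Hence $\log\Xi$ is linear in $T$ up to $O(|\mathbb T|Te^{-cT/t_0})$.

The operator $G$ has time range at most $t_0$ and spectrum in $[c/R,2]$. Expand $\log G$ in powers of $1-G/2$. The traces of powers below $T/t_0$ are proportional to $T$, and the rest sum to $O(|\mathbb T|T\tau^{-1}R\,e^{-cT/(Rt_0)})$.

Therefore, on each fixed torus, as $T\to\infty$,
$$\operatorname{Tr}e^{-T(H_K+H')}=e^{-ET}\big(1+O(e^{-T/R^2})\big).$$
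So the ground state is unique and the gap is at least $R^{-2}$.

Finally, $\det G$ contributes to $E/|\mathbb T|$ at most
$$C\int dk\,d\omega\,\log(1+2\chi\hat\phi^2/\rho)\le C\int\hat\phi\,dk\le C/R,$$
up to a negligible error. For small $\delta$, all other contributions are $\lesssim R^{-2}$. Since $H_K\ge\sum h_x$ by (1), the bound on $\langle(S^3)^2\rangle$ follows. ∎

## 5 Conclusion

A translation-invariant finite-range XY model on the square lattice can have a unique gapped ground state on all large tori if and only if its spin is integer. For integer spin this is a stable phase, although the classical ground states are ordered. It has no broken symmetry and no topological degeneracy, and its vortices form a liquid.

This establishes for frustrated XY exchange the kind of phase that [2] inferred from spin waves. It does not decide the phase diagram of the $J_1$–$J_2$–$J_3$ model itself. Our range $R_0(S)$ is large and our neighbourhood $\delta$ is small, and we have not optimized either. The shortest range that suffices, and the ground state of $H_K$ at half-integer spin, remain open.

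## Appendix

### A. Finite range and spatial smoothness

Let $s$ be complex and within $cR^{-\epsilon}$ of $[0,1]$. Then either $|\hat\phi^2|\le1/(10\chi)$ or $|\arg\hat\phi^2|\le\pi/4$. For $|\operatorname{Im}\omega|\le\frac14$, we have $|\rho|\ge0.9$ and $|\arg\rho|\le\pi/4$. So $(\hat\phi^2+R^{3/2})^{-1}$ and $(1+2\chi\hat\phi^2/\rho)^{-1/2}$ are bounded and analytic in these regions.

Truncate their Chebyshev series in $s$ at degree $R^{2\epsilon}$, and the Fourier series in $\omega$ at time lag $t_0$. This defines $M$ and $G$, with spatial range $O(R^{1+2\epsilon})$ and errors at most $R^Ce^{-cR^\epsilon}$.

On a block $b$, let $\mathcal P$ project onto polynomials of degree at most $R^{35\epsilon}$ in each coordinate. It has rank $\lesssim1$, and Markov's inequality for polynomials gives $\mathcal P(x,x)\lesssim R^{-2}$.

For $|k|\ge R^{-1+30\epsilon}$ we have $\hat\phi\le CR^{-29}$. For smaller $k$, the wave $e^{ikx}$ is superpolynomially close on $b$ to its Taylor polynomial. Hence
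$$\|(1-\mathcal P)\mathbf 1_b\,\phi\|_{\rm HS}\le R^{-20}.$$
Up to a negligible error, $B_x$ is thus a combination of the fields in its block, with coefficients whose squares sum to $\lesssim R^{-2}$.

Let $Y^*$ be the solution of (3) that attains $q_I$. Up to errors of order $\sqrt\tau$, the path $y^I$ is obtained from $Y^*$ by adding its primitive and subtracting the mean. This map is bounded on $L^2(I)$. Under the measure $\nu$ of Lemma 4, for any sites $x_I$ in the blocks of the pieces, we therefore have
$$\operatorname{Var}\sum_I\int_Ig_I\,y^I_{x_I}\,dt\lesssim R^{-2}\sum_I\|g_I\|_2^2 .\tag{15}$$
The same bound holds for $Y$ on the cells of $\mathcal C$, and on all cells under $\mu$.

### B. Wild cells

Fix increments of size at most $2R^{10}\sqrt\tau$ in a cell. The rough-path norm of a Brownian bridge has Gaussian tails [20]. So, except with probability $e^{-R^{11}}$, the driving path on every step has norm at most $R^{11}\sqrt\tau$.

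The second-order Euler estimate [20, Ch. 10] then shows that the two one-step propagators differ by $\alpha_iL_3+O(R^{33}\tau^{3/2})$. Here $\alpha_i$ is the Lévy area, and $|\alpha_i|\le CR^{22}\tau$.

Reflecting each bridge in its chord shows that the $\alpha_i$ are independent and symmetric, also under the norm condition. In the telescoping sum for $\hat U-U$ they form a martingale. Azuma's inequality gives $\|\hat U-U\|\le R^{-20}$, except with probability $e^{-R^{10}}$.

Choose $\delta$ so that a Poisson insertion in a cell has probability at most $e^{-R^{11}}$. Given $\eta$, these events have finite-range dependence. Large increments are controlled by (6). Thus $j$ cells are wild with probability at most $e^{-jR^9}$ under any admissible law.

### C. Cuts and stops

The bound (6) also holds for sums over distinct pieces, because $K$ has range less than $\ell$. Comparing $y^I(t)$ with its average over a time $\min(|I|,1/R)$, we get from (6) and (15) that $\operatorname{Var}y^I(t)\lesssim1/R$. This too holds jointly over the pieces.

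A cut is witnessed by one of $R^C$ choices of site, grid times, sign and violated condition. The conditions on $|y|$, $[y]$ and $\sigma$ concern linear functionals. After normalization, these have variance $\lesssim1$ and threshold $c\Lambda$.

For the three iterated integrals, we may assume that the bound on $|y|$ holds. Condition on the component in the integrand. By (6), the integral against the other, independent component is Gaussian, with the same normalized variance and threshold.

Among $j$ cuts, a fixed fraction violate the same condition. The sum of their normalized functionals exceeds $c\Lambda j$ and has variance, or conditional variance, $\lesssim j$. A Gaussian tail bound and a union bound give the first estimate used in Lemma 4.

A sum of $j$ consecutive terms $\tilde n_a$ is conditionally Gaussian, with variance at most $C\Lambda^4R^{-2}jt_1$. The same argument, applied to a well-separated subfamily of cells, bounds the probability of stops and of large increments. Finally, $\sigma_\Delta$ is bounded by a constant times a maximum of $R^C$ linear functionals, so (15) gives its exponential moment.

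### D. Concentration on regular cells

Fix a small numerical $\kappa_0>0$. Write $A\prec B$ if $|A|\le R^{C\kappa_0}B$ outside an event of $\mu$-probability $e^{-R^{c_0}}$, where $c_0$ depends only on $\kappa_0$ and $p$ is large. A Gaussian polynomial of degree at most 4 exceeds $t$ times its $L^2$ norm with probability at most $Ce^{-c\sqrt t}$ [21]. It is therefore $\prec$ that norm. Suprema over sites and times cost only a union bound.

We may replace $Y$ by the stationary solution of (3), which changes (12) and (13) negligibly on the slab of $\Delta$. Its spectral density is at most $C\hat\phi^2/(1+\omega^2+\hat\phi^2)$. Hence $\mathbb E|Y|^2\le C/R$, $Y\prec R^{-1/2}$ and $\sigma_\Delta\prec1$.

For a homogeneous polynomial $P$ of degree $j\le4$, the Gaussian Poincaré inequality and (15) give
$$\int gP(Y)\,dt-\mathbb E\int gP(Y)\,dt\prec\|g\|_\infty R^{-(j+1)/2}.\tag{16}$$
So $\int P_4(Y)$ is constant up to $R^{-5/2}$. The integral in (12) has mean zero by rotation symmetry and is $\prec R^{-3/2}$. It remains to prove
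$$N\prec R^{-1-1/64},\qquad\int Y\cdot N\,dt-\text{const}\prec R^{-2-1/64}.\tag{17}$$

Let $\mathcal S$ be the delayed window averaging of Section 3.2. No relevant site stops on a regular cell, so
$$n-\Psi=(n-\mathcal Sn)+(1-\Pi)\mathcal Sn+\Pi\mathcal S(n-\tilde n).$$

**Third term.** On a window, $\|y^w-Y\|_2\prec1/R$. The norm $\|(|Y_a|-\Lambda R^{-1/2})_+\|_2$ has median zero, and by (15) its Lipschitz constant is $\lesssim1/R$. It is therefore $\prec1/R$.

The integrands of $n$ and $\tilde n$ thus differ by $\prec R^{-3/2}$ in $L^2(w)$. Conditioning on their component and using (6), we find that each window increment of $n-\tilde n$ is $\prec R^{-3/2}$.

**Second term.** Up to a negligible error,
$$|1-\hat\Pi|\le(R^{3/2}/\hat\phi^2)^{1/16}\le CR^{-1/32}(1+R|k|)^{p/4}.$$
Let $\nabla$ be a lattice derivative. For $j\le p/4$, the field $(R\nabla)^jY$ has variance at most $C\int(R|k|)^{2j}\hat\phi\le C/R$, and $(R\nabla)^jB$ satisfies (6).

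Apply the Leibniz rule to $\int_wY_2^2\,dB_1$ and condition on $Y_2$. This shows that each window increment of $(1-\Pi)n$ is $\prec R^{-1-1/32}t_1^{1/2}$.

The second and third terms together thus have total variation $\prec R^{-1-1/64}$. They contribute at most this much to $N$. They contribute $\lesssim\sigma_\Delta/R$ times as much to $\int Y\cdot N$.

**First term.** It contributes $\int\gamma(t,t')\,dn(t')$ to $N(t)$. Here $\gamma(t,\cdot)$ is $e^{-(t-t')}\mathbf 1_{t'<t}$ minus its average over the next window, that average being taken as zero on the last window of a slab.

The kernel $\gamma$ is bounded, has bounded variation in $t$, and satisfies $\int\gamma^2dt'\lesssim t_1$. Conditioning and (6) bound this contribution by $\prec t_1^{1/2}/R$. This proves the first half of (17).

Its first component contributes to $\int Y\cdot N$ the quantity
$$-\tfrac12\int g\,Y_2^2\,dB_1,\qquad g(t')=\int\gamma(t,t')\,Y_1(t)\,dt .$$
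By (15), $\mathbb E\|g\|_2^2\lesssim t_1R^{-2}$. Given $Y_2$, the quantity is bilinear in jointly Gaussian variables. By Wick's formula and (6), its conditional variance is at most $C\,\mathbb E\big(\|gY_2^2\|_2^2\mid Y_2\big)$, whose mean is $\lesssim t_1R^{-4}$.

Its conditional mean is $-\frac12\int\mathbb E[g\dot B_1]\,Y_2^2\,dt'$. The Fourier transform of $\gamma$ in $t$ is $\lesssim(1+|\omega|)^{-1}$, while the symbol taking $Y$ to $\dot B$ is $O(1+|\omega|)$. Therefore
$$|\mathbb E[g\dot B_1]|\lesssim\mathbb EY_1^2\le C/R .$$
By (16), the conditional mean equals a constant of size $\lesssim R^{-2}$, up to $\prec R^{-5/2}$. The second component is identical, so (17) follows.

For small $\kappa_0$ and large $p$, the bounds (16) and (17) give the accuracy $R^{-2-1/80}$ used in Lemma 3.

## References

1. P. Chandra and B. Douçot, Phys. Rev. B **38**, 9335 (1988).
2. P. Simon, *Spin liquid phases in 2D frustrated XY models*, cond-mat/9707074.
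3. Y. A. Kharkov, J. Oitmaa and O. P. Sushkov, arXiv:1910.09733.
4. Z. Zhu and S. R. White, arXiv:1412.4263.
5. M. Bintz et al., arXiv:2605.07685.
6. T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).
7. Y. Zhang and N. Paul, arXiv:2612.29534.
8. C. K. Majumdar and D. K. Ghosh, J. Math. Phys. **10**, 1388 (1969).
9. I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Commun. Math. Phys. **115**, 477 (1988).
10. D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).
11. C.-M. Jian and M. Zaletel, arXiv:1507.00361.
12. A. Chiocchetta et al., Nat. Commun. **12**, 5901 (2021).
13. C.-R. Mann et al., arXiv:2512.05630.
14. P. M. Hogan and J. T. Chalker, J. Phys. A **37**, 11751 (2004).
15. D. C. Brydges and P. Federbush, Commun. Math. Phys. **73**, 197 (1980).
16. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
17. J. Villain, J. Physique **35**, 27 (1974).
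18. B. Nachtergaele and R. Sims, Commun. Math. Phys. **276**, 437 (2007).
19. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
20. P. K. Friz and N. B. Victoir, *Multidimensional Stochastic Processes as Rough Paths* (Cambridge, 2010).
21. S. Janson, *Gaussian Hilbert Spaces* (Cambridge, 1997).
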